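\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ham}{Ham}

\title{Tight Bounds for Counting Inversions in a Stream}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ajtai, Jayram, Kumar and Sivakumar showed in 2002 that the number of inversions of a streamed permutation of $[n]$ can be approximated within a factor $1\pm\eps$ in space $O(\log n\log\log n)$, for constant $\eps$. The optimal trade-off between space and accuracy has remained undetermined, and known algorithms use space at least linear in $1/\eps$.

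We show that the correct dependence is $\eps^{-2/3}$. We give a randomized one-pass algorithm that uses $O(\eps^{-2/3}+\log n)$ bits, and prove that $\Omega(\min\{\eps^{-2/3},n\})$ bits are needed even with a constant number of passes. For every $\eps$, this determines the space complexity up to a constant factor and a constant number of machine words. For constant $\eps$ it removes the $\log\log n$ factor. The exponent $2/3$ relies on both randomness and the permutation structure: without either one, $\Omega(\min\{1/\eps,n\})$ bits are needed in one pass.
\end{abstract}

\section{Introduction}
An \emph{inversion} of a sequence $\pi(1),\dots,\pi(n)$ is a pair $i<j$ with $\pi(i)>\pi(j)$. The number of inversions, $\inv(\pi)$, is the standard measure of how far a sequence is from being sorted. When $\pi$ is a permutation of $[n]$, it is also the Kendall distance between $\pi$ and the identity. We consider algorithms that know $n$, read a permutation from left to right, and must output a number in $(1\pm\eps)\inv(\pi)$ with probability at least $2/3$. Throughout, $0<\eps\le 1/2$, and we measure space in bits.

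The streaming problem was studied by Ajtai, Jayram, Kumar and Sivakumar~\cite{AJKS}. They gave a deterministic algorithm with space $O(\log n\log\log n)$ for constant $\eps$, and proved that exact counting takes $\Omega(n)$ space even with randomness. Gupta and Zane~\cite{GZ} obtained polylogarithmic space for arbitrary lists, by estimating the rank of each new element up to a relative error. With the best current sketches for that task~\cite{CKLTV,GSWY}, their method uses $\eps^{-1}\operatorname{polylog}(n)$ space. To our knowledge, no previous algorithm is sublinear in $1/\eps$, and no matching lower bound was known for permutations.

We show that a linear dependence on $1/\eps$ is not necessary.

\begin{theorem}\label{thm:upper}
There is a randomized one-pass algorithm that $(1\pm\eps)$-approximates the number of inversions of a permutation of $[n]$, with probability at least $0.9$, using
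\[
O\bigl(\min\{\eps^{-2/3},\,n\}+\log n\bigr)
\]
bits of space in the worst case.
\end{theorem}

The algorithm uses only fresh coin tosses, so it needs no stored hash functions and no random oracle. Its dependence on $\eps$ is optimal, even among algorithms that make a constant number of passes.

\begin{theorem}\label{thm:lower}
A randomized $p$-pass algorithm that $(1\pm\eps)$-approximates the number of inversions of a permutation of $[n]$ uses $\Omega(\min\{\eps^{-2/3},n\}/p)$ bits. A deterministic one uses $\Omega(\min\{\eps^{-1},n\}/p)$ bits.
\end{theorem}

The randomized space complexity is therefore $\Theta(\eps^{-2/3})$ for $n^{-3/2}\le\eps\le(\log n)^{-3/2}$, and $\Theta(n)$ for smaller $\eps$. For larger $\eps$, the algorithm fits in $O(\log n)$ bits. That is optimal if the algorithm is charged for holding one stream element. We do not prove that the additive $\log n$ is necessary when it is not so charged.

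The second half of Theorem~\ref{thm:lower} shows that no deterministic algorithm can reach the exponent $2/3$. Neither can a one-pass algorithm that works for arbitrary lists (Claim~\ref{clm:lists}). Figure~\ref{fig:table} collects the bounds.

\begin{figure}[ht]
\centering
\begin{tabular}{@{}llcc@{}}
\toprule
\textbf{Input} & \textbf{Algorithm} & \textbf{Upper bound} & \textbf{Lower bound}\\
\midrule
Permutation & Randomized & {\boldmath$O(\eps^{-2/3}+\log n)$} & {\boldmath$\Omega(\eps^{-2/3})$}\\
Permutation & Deterministic & $O_\eps(\log n\log\log n)$~\cite{AJKS} & {\boldmath$\Omega(\eps^{-1})$}\\
List & Randomized & $\eps^{-1}\operatorname{polylog}(n)$~\cite{GZ,CKLTV,GSWY} & $\Omega(\eps^{-1})$\\
\bottomrule
\end{tabular}
\caption{One-pass space for counting inversions when $\eps\ge1/n$. Bold entries are from this paper.}
\label{fig:table}
\end{figure}

The exponent $2/3$ also occurs in the work of Gopalan, Meka, Raghavendra, Singhal and Wigderson~\cite{GMRSW} on two-party estimation. There, each player holds a distribution, and the goal is an additive estimate of the probability that one sample equals, or exceeds, the other. Our proofs use several classical tools: the comparison between inversions and total displacement of Diaconis and Graham~\cite{DG}, a variant of Morris's counter~\cite{Morris}, Elias codes~\cite{Elias}, and the Gap Hamming lower bound of Chakrabarti and Regev~\cite{CR}. For streaming algorithms for other measures of sortedness, see~\cite{GJKK}.

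\section{Overview and Organization}
To see where $2/3$ comes from, suppose that $\inv(\pi)\approx n^2$ and split the values into $k$ buckets. The number of arrivals in each bucket suffices to count inversions between different buckets. Each bucket contains about $(n/k)^2$ further pairs. Independent unbiased estimates for the buckets, each with error $O((n/k)^2)$, give a total error of about $n^2k^{-3/2}$. This equals $\eps n^2$ for $k=\eps^{-2/3}$. The difficulty is to spend only $O(1)$ bits per bucket, and to do so when the inversions are few and are spread over many scales and locations.

\paragraph{Section 3: Lower bounds.} Cutting the stream in two gives an easy communication problem, because each player knows the other's set of values. We cut it into four pieces that alternate between the players. This lets us encode a Hamming distance in the number of inversions.

\paragraph{Section 4: Inversions as a signed area.} With each dyadic interval of values we associate a closed walk in $\mathbb Z^2$. The walk records how the arrivals in the two halves of the interval deviate from those of the sorted stream. Up to terms that are easy to compute exactly, $\inv(\pi)$ is determined by the total signed area of these walks.

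\paragraph{Section 5: The algorithm.} We follow each walk with a randomized counter, whose precision decreases with the distance between the interval and the current position in the stream. A rounding error is multiplied by the remaining displacement of the walk, which is small on average for distant intervals. An obstacle is that a noisy counter does not return to zero when its walk does, so leftover noise fills the memory. However, a chord from the origin splits a closed walk into two closed walks whose areas add up to the original area. We may therefore erase each counter \emph{once} at no cost in bias. We do so at a distance that makes the expected memory a convergent series over all scales.

\paragraph{Section 6:} We list some remaining questions.

\section{Lower Bounds}
\subsection{Encoding a Hamming Distance}

\begin{lemma}\label{lem:encode}
Let $4N\le n$. Suppose that a $p$-pass algorithm $(1\pm\eps)$-approximates $\inv(\pi)$ with $S$ bits. Then two players holding $x,y\in\{0,1\}^N$ can estimate $\Ham(x,y)$ within $8\eps N^2$, with the same success probability, by exchanging $4pS+O(\log N)$ bits. The protocol is deterministic if the algorithm is.
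\end{lemma}

\begin{proof}
Alice forms $A=\{4i-3+2x_i: i\in[N]\}$ and lets $A'$ be the other odd numbers in $[4N]$. Bob forms $B=\{4i-2+2y_i:i\in[N]\}$ and lets $B'$ be the other even numbers in $[4N]$. The permutation is
\[
A',\quad B,\quad A,\quad B',\quad 4N+1,\dots,n,
\]
with each set listed in increasing order. The players simulate a pass by sending the memory state at most four times.

The number of inversions between two odd values depends only on $x$, and the number between two even values depends only on $y$. For odd $a$ and even $b$ in $[4N]$, the value $a$ comes first unless $a\in A$ and $b\in B$. So the number of mixed inversions is a constant depending on $N$, plus
\[
\sum_{a\in A,\,b\in B}\sgn(b-a)=\sum_{i=1}^N\bigl(1-2x_i(1-y_i)\bigr)=N-|x|+|y|-\Ham(x,y).
\]
In the first equality, the terms with indices $(i,j)$ and $(j,i)$ cancel for $i\ne j$. Hence
\[
\inv(\pi)=\alpha(x)+\beta(y)-\Ham(x,y)
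\]
for integer functions $\alpha,\beta$ of magnitude $O(N^2)$. The players exchange $\alpha(x)$ and $\beta(y)$. Since $\inv(\pi)\le 8N^2$, their error is at most $8\eps N^2$.
\end{proof}

\subsection{Streaming Consequences}
Chakrabarti and Regev~\cite{CR} proved that distinguishing $\Ham(x,y)\le N/2-\sqrt N$ from $\Ham(x,y)\ge N/2+\sqrt N$ with probability $2/3$ takes $\Omega(N)$ bits of communication, in any number of rounds.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For randomized algorithms, take the largest $N\le n/4$ with $8\eps N^2<\sqrt N$. By Lemma~\ref{lem:encode} and the result just quoted, $4pS+O(\log N)=\Omega(N)$.

For deterministic algorithms, take the largest $N\le n/4$ with $8\eps N^2<N/8$. Restrict $x$ and $y$ to a code with minimum distance $N/4$ and $2^{\Omega(N)}$ words. The protocol then decides whether $x=y$, which deterministically takes $\Omega(N)$ bits.

In both cases the claimed bound follows once $N$ exceeds a large constant, and it is trivial otherwise.
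\end{proof}

For comparison, we include the standard argument for lists.

\begin{claim}\label{clm:lists}
A randomized one-pass algorithm that works for all lists of at most $n$ distinct elements of $[3n]$ uses $\Omega(\min\{1/\eps,n\})$ bits.
\end{claim}
\begin{proof}
Let $N<\min\{n,1/(2\eps)\}$. Alice streams $3i-1+2x_i$ for $i=1,\dots,N$, and Bob appends $3j$. The list has $N-j+x_j\le N$ inversions, so Bob recovers $x_j$. This solves the Index problem, whose one-way complexity is $\Omega(N)$~\cite{KNR}.
\end{proof}

\section{Inversions as a Signed Area}
Write $d_t=|\pi(t)-t|$ and $D=\sum_t d_t$, and let $M$ be the number of $t$ with $d_t\ne0$. The element $\pi(t)$ takes part in at least $d_t$ inversions, which gives the inequality of Diaconis and Graham~\cite{DG},
\begin{equation}\label{eq:DG}
D\le 2\inv(\pi).
\end{equation}
For vectors in $\mathbb R^2$, let $|\cdot|$ be the $\ell_1$ norm and let $(a,b)\wedge(a',b')=ab'-ba'$. Note that $|u\wedge u'|\le\|u\|_2\|u'\|_2\le|u||u'|$.

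\begin{definition}[Nodes]
Let $\nu$ be the least power of two with $\nu\ge n$, and let the \emph{shift} $r$ be uniform in $\{0,\dots,\nu-1\}$. For $w\in\{2,4,\dots,2\nu\}$, a \emph{node of level $w$} is an interval
\[
v=\{x\in\mathbb Z:\lfloor (x+r)/w\rfloor=b\},\qquad b\in\mathbb Z.
\]
Its lower and upper halves are $v^-$ and $v^+$. Its \emph{offset} at step $t$ is $o_t(v)=\lfloor(t+r)/w\rfloor-b$.
\end{definition}

The offset is nondecreasing in $t$. It is negative while $t$ lies below $v$, and positive once $t$ lies above $v$.

\begin{definition}[The walk of a node]
Let $\chi_v(x)$ be $(1,0)$ for $x\in v^-$, $(0,1)$ for $x\in v^+$, and $(0,0)$ otherwise. Define
\[
\Delta_t(v)=\chi_v(\pi(t))-\chi_v(t),\qquad
P_t(v)=\sum_{i\le t}\Delta_i(v),\qquad
A=\sum_v\sum_{t=1}^n P_{t-1}(v)\wedge\Delta_t(v).
\]
\end{definition}

Because $\pi$ is a permutation, $P_0(v)=P_n(v)=0$. The inner sum in $A$ is twice the signed area enclosed by this closed walk.

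\begin{lemma}\label{lem:area}
For every shift, $\inv(\pi)=D-M/2-A/2$.
\end{lemma}
\begin{proof}
Two distinct elements $x,y\in[n]$ lie in opposite halves of exactly one node, so $\sum_v\chi_v(x)\wedge\chi_v(y)=\sgn(y-x)$. This identity also holds when $x=y$. By bilinearity,
\[
A=\sum_{i<j}\Bigl(\sgn(\pi(j)-\pi(i))-\sgn(j-\pi(i))-\sgn(\pi(j)-i)+1\Bigr).
\]
The first terms sum to $\binom n2-2\inv(\pi)$. For fixed $i$, the sum $\sum_{j>i}(1-\sgn(j-\pi(i)))$ is $2d_i-1$ if $\pi(i)>i$, and $0$ otherwise. For fixed $j$, the sum $\sum_{i<j}(1-\sgn(\pi(j)-i))$ is $2d_j-1$ if $\pi(j)<j$, and $0$ otherwise. Together these give $A=-2\inv(\pi)+2D-M$.
\end{proof}

Both $D$ and $M$ can be computed exactly in $O(\log n)$ bits. By~\eqref{eq:DG}, it remains to estimate $A$ within $\eps D$. We next bound how much the walks move. For a power of two $m\ge1$, let
\[
\ell_m(v)=\sum_{t:\ |o_t(v)|+1\ge m}|\Delta_t(v)|.
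\]

\begin{lemma}\label{lem:move}
Fix a level $w$, and let $v$ range over its nodes.
\begin{enumerate}
\item[(a)] $\sum_t|\Delta_t(v)|\le2w$ and $|P_t(v)|\le\min\{w,2\sqrt D\}$.
\item[(b)] If $o_t(v)\ne0$ and $\Delta_t(v)\ne0$, then $\pi(t)\in v$, $|\Delta_t(v)|=1$, and $d_t>(|o_t(v)|-1)w$.
\item[(c)] $\E_r\sum_v|\Delta_t(v)|\le 4d_t/w$ for every $t$.
\item[(d)] $\E_r\sum_v\ell_m(v)^2\le16D/m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Each element of $v$ occurs at most once as a position and at most once as a value, which gives the first bound. Next, $|P_t(v)|$ is at most the number of elements of $v$ in the symmetric difference of $\pi([t])$ and $[t]$. That difference consists of $h$ elements above $t$ and $h$ elements of $[t]$, for some $h$. Thus $D\ge\sum_{i\le t}(\pi(i)-i)\ge h^2$.

(b) Here $t\notin v$, and $|o_t(v)|-1$ whole nodes lie between $t$ and $v$.

(c) The sum is at most $2$. It vanishes unless $t$ and $\pi(t)$ lie in different half-nodes, which has probability at most $2d_t/w$.

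(d) For $m\ge4$, part (b) shows that a step contributes to $\sum_v\ell_m(v)$ only if $d_t>mw/2$, and then it contributes $1$. So $\sum_v\ell_m(v)\le2D/(mw)$. For $m\le2$, part (c) gives $\E_r\sum_v\ell_m(v)\le 4D/w\le 8D/(mw)$. Finally, $\ell_m(v)\le2w$ by (a).
\end{proof}

\section{The Streaming Algorithm}
In this section we prove Theorem~\ref{thm:upper}. Let $K$ be the least power of $8$ with $K\ge C_0/\eps$, where $C_0$ is a large constant, and let $k=K^{2/3}$. If $k>n$, we store the set of values seen as an $n$-bit vector and count exactly. So assume $k\le n$. Our goal is space $O(k+\log n)$.

\subsection{A Counter with Additive Error}
Morris's counter~\cite{Morris} rounds to a grid whose gaps grow with the count. We use a grid whose gaps shrink, so that the total variance does not depend on the count.

\begin{definition}[Rounding]
Let $\Gamma$ consist of $0$ and, for every integer $a\ge0$, the multiples of $4^{-a}$ with absolute value in $[2^a,2^{a+1})$. Let $\sigma$ be a power of two, possibly less than $1$. To \emph{$\sigma$-round} an integer $y$, leave it unchanged if $y\in\sigma\Gamma$. Otherwise, replace it by one of the two neighboring points of $\sigma\Gamma$, chosen at random so that the expectation is $y$.
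\end{definition}

We use three simple properties of this operation.
\begin{itemize}
\item The result is an integer. Indeed, the length of each gap is a power of two that divides its endpoints, so a gap with an integer in its interior has integer endpoints.
\item The expected absolute value is preserved, because $0$ is a grid point.
\item A nonzero grid point $y$ has $|y|\ge\sigma$, and there are at most $2(|y|/\sigma)^3$ grid points in $(0,|y|]$. So $y$ has a self-delimiting code of length $O(1+\log(|y|/\sigma))$~\cite{Elias}.
\end{itemize}

\begin{lemma}\label{lem:counter}
Start from any integer, and repeatedly add an increment and then $\sigma$-round. Suppose that the increments are fixed in advance and lie all in $\{0,1\}$ or all in $\{0,-1\}$. Then the expected sum of the squared rounding errors is at most $12\sigma^2$.
\end{lemma}
\begin{proof}
By symmetry, let the increments lie in $\{0,1\}$. After the first rounding, the stored value never decreases. Consider a gap $(a,a+\delta)$ of the grid. The first rounding inside it has expected squared error at most $\delta^2/4$. Every later rounding inside it is applied to $a+1$. Such a rounding has expected squared error $\delta-1$, and with probability $1/\delta$ it leaves the gap forever. So the gap contributes at most $2\delta^2$ in expectation. The sum of $\delta^2$ over all gaps is $2\sigma^2\bigl(1+\sum_{a\ge0}8^a16^{-a}\bigr)=6\sigma^2$.
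\end{proof}

\subsection{The Algorithm}

\paragraph{Parameters.}
The \emph{scale} $s_t$ is the least power of two $s\ge1$ with $s^2\ge\sum_{i\le t}d_i$. It is nondecreasing in $t$. For a scale $s$, a level $w$ and a power of two $m\ge 1$, put
\[
\rho=\frac{wk}{s},\qquad \mu=\frac mk,\qquad H=\max\{\rho,\ 1/\rho,\ \mu,\ 1/\mu\}.
\]
For fixed $s$, at most $8j+1$ pairs $(w,m)$ have $H=2^j$. Hence, for every constant $c>0$,
\begin{equation}\label{eq:sum}
\sum_{w,m}H^{-c}=O(1).
\end{equation}
Define the \emph{precision} and the \emph{reset radius} by
\begin{align*}
\sigma(s,w,m)&=\text{the largest power of two that is at most }\frac{s\sqrt m}{K}\,H^{-1/12},\\
R(s,w)&=k\cdot\max\{\rho^{-1/3},\rho^{-3/2}\}.
\end{align*}
Doubling $s$ multiplies $R(s,w)$ by a factor between $2^{1/3}$ and $2^{3/2}$.

Level $w$ is \emph{active} at step $t$ if $w\le Ks_t$. In that case $\rho\le k^{5/2}$, so $R(s_t,w)\ge1$. A node $v$ is \emph{alive} at step $t$ if its level is active and $|o_t(v)|\le K$. The steps at which a node is alive form an interval. For an alive node of level $w$, let $m_t(v)$ be the largest power of two that is at most
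\[
\begin{cases}
o_t(v)+1&\text{if }o_t(v)\ge0,\\
\min\{|o_t(v)|+1,\ R(s_t,w)\}&\text{if }o_t(v)<0.
\end{cases}
\]

\paragraph{Algorithm.}
Draw the shift $r$ and set $\widehat A=0$. Every alive node $v$ has a counter $Y(v)\in\mathbb Z^2$. The counter is zero when the node becomes alive, and is discarded when the node ceases to be alive. At step $t$, read $\pi(t)$ and update the running values of $D$, $M$ and $s_t$. Then do the following for each alive node $v$, of level $w$.
\begin{enumerate}
\item If $o_t(v)>R(s_t,w)$ and $v$ has never been reset, \emph{reset} it: set $Y(v)=0$.
\item Add $Y(v)\wedge\Delta_t(v)$ to $\widehat A$.
\item Add $\Delta_t(v)$ to $Y(v)$.
\item Apply $\sigma(s_t,w,m_t(v))$-rounding to each coordinate of $Y(v)$, using fresh coins.
\end{enumerate}
At the end, output $D-M/2-\widehat A/2$.

\medskip
Only nonzero counters are stored, in a format described in Section~\ref{sec:memory}. Once $\pi$ and $r$ are fixed, so are the lifetimes, the reset times and the precisions. The counters of different nodes are then independent.

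\subsection{Correctness}
If $D=0$, the output is exactly $0$. So assume $D\ge1$, and note that $s_n\le2\sqrt D$.

Fix a node $v$ and drop it from the notation. Suppose that it is alive at steps $\alpha+1,\dots,\beta$ and is reset at step $\tau+1$. If it is never reset, put $\tau=\beta$. Let $\eta_t$ be the change in $Y$ caused by rounding at step $t$. Put $e(t)=\tau$ for $t\le\tau$, and $e(t)=\beta$ for $t>\tau$.

In line 2 of step $t$, the counter equals $P_{t-1}-P_a+\sum_{a<i<t}\eta_i$, where $a=\alpha$ if $t\le\tau$ and $a=\tau$ otherwise. The total contribution of $v$ to $\widehat A$ is therefore
\[
\Bigl(\sum_{\alpha<t\le\beta}P_{t-1}\wedge\Delta_t-P_\alpha\wedge P_\tau-P_\tau\wedge P_\beta\Bigr)
+\sum_{\alpha<t\le\beta}\eta_t\wedge\bigl(P_{e(t)}-P_t\bigr).
\]
Let $A_0$ be the sum over all nodes of the expression in parentheses, and let $Z$ be the sum of the remaining terms. Then $\widehat A=A_0+Z$, and $A_0$ does not depend on the rounding coins.

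\begin{claim}\label{clm:bias}
$\E_r|A_0-A|\le68D/K$.
\end{claim}
\begin{proof}
Let $u(v)$ be the sum of $|\Delta_t(v)|$ over the steps at which $v$ is not alive. Since $P_0=P_n=0$, we have $|P_\alpha|+|P_\beta|\le u(v)$. Consequently,
\[
|A_0-A|\le 2\sum_v u(v)\max_t|P_t(v)|,
\]
and this bound also accounts for nodes that are never alive. A node can fail to be alive at step $t$ for two reasons.

First, we may have $|o_t(v)|>K$. By Lemma~\ref{lem:move}(b), only the node containing $\pi(t)$ contributes at each level, and only if $w<d_t/K$. Using $|P_t(v)|\le w$, these terms total at most $\sum_t\sum_{w<d_t/K}2w\le4D/K$.

Second, we may have $w>Ks_t$. Using $|P_t(v)|\le2\sqrt D$ and Lemma~\ref{lem:move}(c), the expected total of these terms is at most
\[
4\sqrt D\sum_t\sum_{w\ge2Ks_t}\frac{4d_t}{w}\le\frac{16\sqrt D}{K}\sum_t\frac{d_t}{s_t}.
\]
The steps with $s_t=s$ have total displacement at most $s^2$. Hence $\sum_t d_t/s_t\le2s_n\le4\sqrt D$, and the second total is at most $64D/K$.
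\end{proof}

\begin{claim}\label{clm:variance}
$\E[Z^2]=O(D^2/K^2)$.
\end{claim}
\begin{proof}
Fix $r$. We first show that, if $v$ is alive at step $t$ and $m=m_t(v)$, then
\begin{equation}\label{eq:multiplier}
|P_{e(t)}-P_t|\le2\ell_m(v).
\end{equation}
If $o_t<0$, write $P_t=\sum_{i\le t}\Delta_i$. If $o_t\ge0$, write $P_t=-\sum_{i>t}\Delta_i$. In both cases every step $i$ in the sum has $|o_i|+1\ge|o_t|+1\ge m$, so $|P_t|\le\ell_m(v)$.

Now let $e=e(t)$. If $e=n$, then $P_e=0$. Otherwise, at step $e+1$ the node is either reset or discarded. So either $o_{e+1}>R(s_{e+1},w)\ge R(s_t,w)$ or $o_{e+1}>K$. If $o_t<0$, then $m\le\min\{K+1,R(s_t,w)\}$, and hence $o_{e+1}+1\ge m$. If $o_t\ge0$, the same inequality follows from $o_{e+1}\ge o_t$. Since $P_e=-\sum_{i>e}\Delta_i$, we get $|P_e|\le\ell_m(v)$. This proves~\eqref{eq:multiplier}.

Next fix $v$, $s$ and $m$, and consider the steps at which $v$ is alive, $s_t=s$ and $m_t(v)=m$. They form at most five intervals: those with $o_t<0$, those with $t\in v^-$, those with $t\in v^+$, those with $o_t>0$ before the reset, and those from the reset onward. Within each interval the precision is constant, and each coordinate of $\Delta_t$ stays in $\{0,1\}$ or stays in $\{0,-1\}$. By Lemma~\ref{lem:counter}, the sum of $\E\|\eta_t\|_2^2$ over all these steps is at most $5\cdot2\cdot12\,\sigma(s,w,m)^2$.

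Each rounding error has mean zero given all earlier ones, and the vectors $P_{e(t)}-P_t$ are fixed. The terms of $Z$ are therefore orthogonal, and by~\eqref{eq:multiplier},
\[
\E[Z^2\mid r]\le480\sum_{s\le s_n}\sum_{w,m}\sigma(s,w,m)^2\sum_{v\text{ of level }w}\ell_m(v)^2.
\]
We average over $r$ using Lemma~\ref{lem:move}(d), and then apply~\eqref{eq:sum}:
\[
\E[Z^2]\le\frac{7680\,D}{K^2}\sum_{s\le s_n}s^2\sum_{w,m}H^{-1/6}=O(D^2/K^2).\qedhere
\]
\end{proof}

\subsection{Memory Cost}\label{sec:memory}
Fix the shift $r$ and a step $t$, and let $s=s_t$. All counters below are taken at the end of step $t$. For an alive node $v$, let $\sigma_v$ be its current precision. Let $z_v$ be the sum of $|\Delta_i(v)|$ over the increments added to its counter since it became alive or was reset, whichever is later. Rounding preserves expected absolute values, so
\begin{equation}\label{eq:first}
\E|Y(v)|\le z_v\le2w.
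\end{equation}
Put $x_v=z_v/\sigma_v$. For a power of two $m$, the \emph{zone} $(w,m)$ is the set of alive nodes of level $w$ with $m\le|o_t(v)|+1<2m$. It has at most $2m$ nodes. We associate with it the values $\rho$, $\mu$ and $H$ of the triple $(s,w,m)$.

The next lemma is where the resets are used.

\begin{lemma}\label{lem:behind}
Let $w$ be active and let $R=R(s,w)$. Among the alive nodes of level $w$ with $o_t(v)>R$, one can mark $O(R)$ nodes as \emph{exceptional} so that the others satisfy $\sum_v z_v=O(s^2/(Rw))$.
\end{lemma}
\begin{proof}
All these nodes have been reset. Mark $v$ as exceptional if, at some step $i\le t$ after its reset, $o_i(v)\le R(s_i,w)$.

Suppose that this happens with $s_i=s'$. Offsets never decrease, so $v$ was reset at a scale smaller than $s'$. At the first step with scale $s'$, its offset therefore lay in $[1,R(s',w)]$. At most $R(s',w)$ nodes have this property. Since $R(s',w)$ grows geometrically with $s'$, there are $O(R)$ exceptional nodes in total.

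Now let step $i$, with scale $s'$, contribute to $z_v$ for an unmarked node $v$. Then $o_i(v)>R(s',w)\ge1$. By Lemma~\ref{lem:move}(b), the step contributes $1$, to a single node, and $d_i>R(s',w)\,w/2$. There are at most $2s'^2/(R(s',w)\,w)$ such steps with scale $s'$. This bound grows by a factor of at least $\sqrt2$ when $s'$ doubles, so its sum over $s'\le s$ is $O(s^2/(Rw))$.
\end{proof}

\begin{lemma}\label{lem:zone}
In every zone, $x_v=O(H^2)$ for each node, and $\sum_v\min\{1,x_v\}=O(kH^{-1/12})$.
\end{lemma}
\begin{proof}
Write $R=R(s,w)=k\mu_0$, so that $\mu_0=\max\{\rho^{-1/3},\rho^{-3/2}\}$. Let $v$ be a node of the zone. If $o_t(v)\ge-R$, then $m_t(v)\in\{m/2,m\}$. If $o_t(v)<-R$, then $R/2<m_t(v)\le m$. Since $1/\mu_0\le H$, in both cases replacing $m$ by $m_t(v)$ at most doubles $H$. Thus
\[
x_v=O\bigl(H^{1/12}y_v\bigr),\qquad\text{where } y_v=\frac{z_vK}{s\sqrt{m_t(v)}}\le2\rho\sqrt{\frac{k}{m_t(v)}}=O(H^{3/2}).
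\]
This gives the first assertion. For the second, it suffices to prove that $\sum_v\min\{1,y_v\}=O(kH^{-1/6})$. We split the zone into two groups.

\medskip
\emph{Nodes that are exceptional or have $|o_t(v)|\le R$.} There are $O(k\min\{\mu,\mu_0\})$ such nodes, and each has $y_v=O(\rho/\sqrt\mu)$. They contribute $O(kF_1)$, where
\[
F_1=\min\{\mu,\mu_0\}\cdot\min\{1,\rho/\sqrt\mu\}.
\]
Clearly $F_1\le\mu$. A minimum is at most any weighted geometric mean, so we also have
\begin{align*}
\text{for }\rho\ge1:&\quad F_1\le\mu_0=\rho^{-1/3}, && F_1\le\mu_0\,(\rho/\sqrt\mu)^{1/3}=\mu^{-1/6};\\
\text{for }\rho\le1:&\quad F_1\le\sqrt{\mu\mu_0}\;\rho/\sqrt\mu=\rho^{1/4}, && F_1\le\mu^{1/3}\mu_0^{2/3}\,\rho/\sqrt\mu=\mu^{-1/6}.
\end{align*}
Whichever of $\rho,1/\rho,\mu,1/\mu$ equals $H$, we obtain $F_1\le H^{-1/6}$.

\medskip
\emph{The other nodes.} Those with $o_t(v)>R$ have $m_t(v)=m$. By Lemma~\ref{lem:behind}, they satisfy
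\begin{equation}\label{eq:far}
\sum_v y_v=O\Bigl(\frac{sK}{wR\sqrt m}\Bigr)=O\Bigl(\frac{k}{\rho\mu_0\sqrt\mu}\Bigr).
\end{equation}
A node with $o_t(v)<-R$ has $|o_t(v)|\ge2$, and its offset was no larger at earlier steps. By Lemma~\ref{lem:move}(b), each step $i$ that contributes to its $z_v$ has $d_i>mw/3$. So these nodes have $\sum_v z_v\le3s^2/(mw)$, and hence $\sum_v y_v=O(sK/(wm\sqrt R))$. If there is such a node, then $m>R/2$, so~\eqref{eq:far} holds for these nodes as well.

The zone has at most $2k\mu$ nodes. The second group therefore contributes $O(kF_2)$, where
\[
F_2=\min\Bigl\{\mu,\frac1{\Lambda\sqrt\mu}\Bigr\},\qquad \Lambda=\rho\mu_0\ge\max\{\rho,1/\rho\}^{1/2}.
\]
We have $F_2\le\mu$ and $F_2\le\mu^{-1/2}$, and also $F_2\le\mu^{1/3}(\Lambda\sqrt\mu)^{-2/3}=\Lambda^{-2/3}$. Hence $F_2\le H^{-1/3}$.
\end{proof}

\paragraph{The encoding.}
At each active level, order the alive nodes by their offsets, as $0,1,-1,2,-2,\dots$. For each nonzero counter, store its two coordinates and its distance $\gamma_v\ge1$, in this order, from the previous nonzero counter. For the first nonzero counter, $\gamma_v$ is its rank in the order. All these numbers are stored with self-delimiting codes, and each level ends with a marker of $O(1)$ bits. The precisions need not be stored, since they are determined by $s$, the level and the offset.

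\begin{lemma}\label{lem:space}
For every shift and every step, the encoding has length $O(k+\log n)$ with probability at least $1-1/(100n)$.
\end{lemma}
\begin{proof}
Give each node of the zone $(w,m)$ the weight
\[
q_v=\min\{\rho,1/\rho\}\cdot\min\{1,\mu^{-2}\}\in[H^{-3},1].
\]
Then $\sum_v q_v\le2k\sum_{w,m}\min\{\rho,1/\rho\}\min\{\mu,1/\mu\}\le18k$. Within a level, the weights are nonincreasing along the order. So $\gamma_vq_v$ is at most the total weight of the $\gamma_v$ nodes ending at $v$. Since $\ln\gamma_v\le\ln(1/q_v)+\gamma_vq_v$, the encoding has length $O(\log n+k+X)$, where
\[
X=\sum_vX_v,\qquad
X_v=\begin{cases}1+\ln\dfrac{|Y(v)|}{\sigma_vq_v}&\text{if }Y(v)\ne0,\\[1ex] 0&\text{otherwise.}\end{cases}
\]

Let $\theta=1/100$ and $\xi=|Y(v)|/\sigma_v$. The variable $\xi$ is either $0$ or at least $1$, and $\E\xi\le x_v$ by~\eqref{eq:first}. Together with Jensen's inequality, this gives
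\[
\E\xi^\theta\le\min\{x_v,x_v^\theta\}=\min\{1,x_v\}\cdot\max\{1,x_v\}^\theta.
\]
Using $1/q_v\le H^3$ and $x_v=O(H^2)$, we get $\E e^{\theta X_v}\le1+O(H^{5\theta})\min\{1,x_v\}$. The variables $X_v$ are independent. By Lemma~\ref{lem:zone} and~\eqref{eq:sum},
\[
\ln\E e^{\theta X}=O\Bigl(k\sum_{w,m}H^{1/20-1/12}\Bigr)=O(k).
\]
Markov's inequality now gives $X=O(k+\log n)$ with probability at least $1-1/(100n)$.
\end{proof}

\paragraph{The remaining memory.}
The algorithm must know which alive nodes have been reset. Within a level, these are exactly the nodes whose offset exceeds some threshold, and the threshold takes $O(\log k)$ bits. It is needed only while the level is active and $R(s,w)<K$, because no resets occur afterwards. This forces $k^{-1/3}<\rho\le k^{5/2}$, which holds for $O(\log k)$ levels. So the thresholds take $O(\log^2k)=O(k)$ bits in total.

Every precision is at most $2n$, so all counters and $\widehat A$ are integers of magnitude $n^{O(1)}$. Thus $t$, $r$, $D$, $M$ and $\widehat A$ take $O(\log n)$ bits. A step is carried out by scanning the old encoding and writing a new one, with $O(\log n)$ further bits of workspace. All rounding probabilities are dyadic rationals with $O(\log n)$ bits.

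\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Run the algorithm, and abort if the encoding ever exceeds the bound of Lemma~\ref{lem:space}. The space is then always $O(k+\log n)=O(\eps^{-2/3}+\log n)$. By a union bound over the steps, the algorithm aborts with probability at most $1/100$.

For the run without aborting, Claims~\ref{clm:bias} and~\ref{clm:variance} give $\E|\widehat A-A|=O(D/K)$. If $C_0$ is large enough, Markov's inequality gives $|\widehat A-A|\le\eps D$ with probability at least $0.99$. By Lemma~\ref{lem:area} and~\eqref{eq:DG}, the output is then within $\eps D/2\le\eps\inv(\pi)$ of $\inv(\pi)$.
\end{proof}

\section{Summary and Open Problems}
Up to an additive $O(\log n)$, approximating the number of inversions of a permutation takes $\Theta(\min\{\eps^{-2/3},n\})$ bits. A constant number of extra passes does not change this bound, while deterministic algorithms need $\Omega(\min\{1/\eps,n\})$ bits.

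Our algorithm keeps its position in the stream. If only the memory retained between elements is charged, can $o(\log n)$ bits suffice for constant $\eps$? It also remains to determine the deterministic complexity, and the one-pass complexity for arbitrary lists, up to constant factors. Finally, the argument of Claim~\ref{clm:lists} applies only to a single pass. Can two passes bring the cost for arbitrary lists down to $O(\eps^{-2/3}+\log n)$ bits?

\begin{thebibliography}{CKLTV21}

\bibitem[AJKS02]{AJKS}
M.~Ajtai, T.~S. Jayram, R.~Kumar, and D.~Sivakumar.
\newblock Approximate counting of inversions in a data stream.
\newblock In {\em STOC}, 2002.

\bibitem[CKLTV21]{CKLTV}
G.~Cormode, Z.~Karnin, E.~Liberty, J.~Thaler, and P.~Vesel\'y.
\newblock Relative error streaming quantiles.
\newblock In {\em PODS}, 2021.

\bibitem[CR12]{CR}
A.~Chakrabarti and O.~Regev.
\newblock An optimal lower bound on the communication complexity of Gap-Hamming-Distance.
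\newblock {\em SIAM Journal on Computing}, 41(5), 2012.

\bibitem[DG77]{DG}
P.~Diaconis and R.~L. Graham.
\newblock Spearman's footrule as a measure of disarray.
\newblock {\em Journal of the Royal Statistical Society, Series B}, 39(2), 1977.

\bibitem[Eli75]{Elias}
P.~Elias.
\newblock Universal codeword sets and representations of the integers.
\newblock {\em IEEE Transactions on Information Theory}, 21(2), 1975.

\bibitem[GJKK07]{GJKK}
P.~Gopalan, T.~S. Jayram, R.~Krauthgamer, and R.~Kumar.
\newblock Estimating the sortedness of a data stream.
\newblock In {\em SODA}, 2007.

\bibitem[GMRSW25]{GMRSW}
P.~Gopalan, R.~Meka, P.~Raghavendra, M.~Singhal, and A.~Wigderson.
\newblock The communication complexity of distributed estimation.
\newblock Preprint, 2025.

\bibitem[GSWY25]{GSWY}
E.~Gribelyuk, P.~Sawettamalya, H.~Wu, and H.~Yu.
\newblock Near-optimal relative error streaming quantile estimation via elastic compactors.
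\newblock In {\em SODA}, 2025.

\bibitem[GZ03]{GZ}
A.~Gupta and F.~X. Zane.
\newblock Counting inversions in lists.
\newblock In {\em SODA}, 2003.

\bibitem[KNR99]{KNR}
I.~Kremer, N.~Nisan, and D.~Ron.
\newblock On randomized one-round communication complexity.
\newblock {\em Computational Complexity}, 8(1), 1999.

\bibitem[Mor78]{Morris}
R.~Morris.
\newblock Counting large numbers of events in small registers.
\newblock {\em Communications of the ACM}, 21(10), 1978.

\end{thebibliography}
\end{document}
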